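\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[prop]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\fil}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hr}{\hat\rho}

\begin{document}

\title{Statistical null-controllability of stochastic nonlinear parabolic equations by an explicit linear feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of Hern\'andez-Santamar\'ia, Le Balc'h and Peralta on stochastic heat equations with power nonlinearities and a localized drift control: global null-controllability of the truncated equation, and statistical local null-controllability of the original one. The control is a linear feedback, equal to a fixed localized Poisson operator times a scalar gain that blows up at the final time. The spectral inequality gives a coercivity estimate for one quadratic functional, and It\^o's formula for this functional gives the theorems. The proof needs no adjoint equation, control cost estimate, time iteration or source term method. The truncation level need not be small.
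\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Main result}

Throughout, $T>0$, $\dom\subset\R^n$ with $1\le n\le3$ is a smooth bounded connected open set with boundary $\Gamma$, and $\dom_0\subset\dom$ is open and nonempty. We fix a real Brownian motion $W$ on $(\Omega,\fil,\mathbb P)$, with augmented natural filtration $(\fil_t)$. A subscript $\fil$ marks a space of adapted processes. The norm and inner product of $L^2(\dom)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $V=H_0^1(\dom)$ carries the inner product $(u,w)_V=(\nabla u,\nabla w)$.

For $a\in\R$, the equation to be controlled is
\begin{equation}\label{eq:true}
\begin{cases}
\dd y=(\Delta y+\chi_{\dom_0}h+f(y,\nabla y))\,\dd t+(ay+g(y))\,\dd W&\text{in }(0,T)\times\dom,\\
y=0&\text{on }(0,T)\times\Gamma,\\
y(0)=y_0&\text{in }\dom.
\end{cases}
\end{equation}

\begin{ass}
The constants $\alpha,\beta,\gamma$ are real, and one of the following holds:
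\begin{itemize}
\item $n=1$, $f=\alpha y^p+\beta y^q\partial_xy$ and $g=\gamma y^r$, with $p>1$, $q\ge1$, $r>1$;
\item $n\in\{2,3\}$, $f=\alpha y^p$ and $g=0$, with $p>1$, and $p\le3$ if $n=3$.
\end{itemize}
Each power $y^\nu$ may be read as $|y|^\nu$ or as $|y|^{\nu-1}y$. We put $\sigma=\min(p-1,q,r-1)$ in the first case and $\sigma=p-1$ in the second, and we write $f(y)$ for $f(y,\nabla y)$.
\end{ass}

For $\kappa>0$, let $\hr(t)=\exp(-\kappa/(T-t))$. Let $X_t$ consist of the functions in $C([0,t];V)\cap L^2(0,t;H^2(\dom))$ for which
\[
\|y\|_{X_t}=\sup_{0\le s\le t,\ s<T}\frac{\|y(s)\|_V}{\hr(s)}+\left(\int_0^t\frac{\|y(s)\|_{H^2}^2}{\hr(s)^2}\,\dd s\right)^{1/2}
\]
is finite. For $R>0$, let $\varphi_R$ be a smooth function equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$, with $|\varphi_R'|\le C/R$. Set
\[
f_R(y)(t)=\varphi_R(\|y\|_{X_t})f(y(t)),\qquad g_R(y)(t)=\varphi_R(\|y\|_{X_t})g(y(t)).
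\]
The truncated equation is
\begin{equation}\label{eq:trunc}
\begin{cases}
\dd y=(\Delta y+\chi_{\dom_0}h+f_R(y))\,\dd t+(ay+g_R(y))\,\dd W&\text{in }(0,T)\times\dom,\\
y=0&\text{on }(0,T)\times\Gamma,\\
y(0)=y_0&\text{in }\dom.
\end{cases}
\end{equation}
A solution on $[0,t]$ is an element of $L^2_\fil(\Omega;X_t)$ that satisfies the integrated equation in $L^2(\dom)$.

\begin{theo}\label{th:1}
There is $\kappa_0>0$, depending only on $\dom$, $\dom_0$ and $\sigma$, such that the following holds for all $\kappa\ge\kappa_0$, $T>0$ and $R>0$. For each $y_0\in L^2(\Omega,\fil_0;V)$, there is a control $h\in L^2_\fil(0,T;L^2(\dom_0))$ for which \eqref{eq:trunc} has a unique solution $y$, with $y(T)=0$ a.s.\ and
\begin{equation}\label{eq:main}
\E\|y\|_{X_T}^2+\E\int_0^T\frac{\|h(t)\|^2}{\hr(t)^2}\,\dd t\le C^2\,\E\|y_0\|_V^2 .
\end{equation}
The constant $C$ is independent of $y_0$. For $R$ small enough, it depends only on $T,\dom,\dom_0,a,\sigma,\kappa$.
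\end{theo}

\begin{theo}\label{th:2}
Fix $\kappa\ge\kappa_0$, $T>0$ and $R>0$. For each $\varepsilon>0$ there is $\delta>0$ such that, whenever $\E\|y_0\|_V^2\le\delta^2$, the control of Theorem~\ref{th:1} gives $y(T)=0$ a.s.\ and
\[
\mathbb P\big(f_R(y)=f(y)\text{ and }g_R(y)=g(y)\text{ on }[0,T]\big)\ge1-\varepsilon .
\]
\end{theo}

Some comments are in order.
\begin{itemize}
\item These are the two main theorems of \cite{HLP20}, where $R$ has to be small. The constant $\kappa$ of \cite[Section 2.4]{HLP20} is proportional to a parameter $M$ that may be any sufficiently large number. That weight is therefore among those allowed here once $M$ is large.
\item The control is
\[
h(t)=-\hr(t)^{-2\sigma}\,\zeta\,e^{-2L\sqrt{-\Delta}}\,y(t),
\]
where the cutoff $\zeta\in C_c^\infty(\dom_0)$ and the number $L$ depend only on $\dom$ and $\dom_0$. The feedback law does not involve $a$, $\alpha$, $\beta$, $\gamma$ or $R$.
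\item For $n=1$ and $1<r<2$, the Lipschitz estimate for $g$ used in \cite[Remark 3.1]{HLP20} does not hold. Our control argument uses only the growth of $g$ and is the same for all $r>1$. However, existence and uniqueness of solutions to \eqref{eq:trunc} need a separate proof in this range. Appendix~\ref{app:rough} fills this gap and plays no role in the other cases.
\end{itemize}

\subsection{Bibliographical comments}

Null-controllability of the heat equation is due to Lebeau and Robbiano \cite{LR95} and to Fursikov and Imanuvilov \cite{FI96}. For forward stochastic equations, Tang and Zhang \cite{TZ09} use a second control in the diffusion, as does the globally Lipschitz result \cite{HLP23}. L\"u \cite{Lu11} needs only a drift control when the coefficients are independent of $x$.

The proof in \cite{HLP20} has three layers. A Lebeau--Robbiano iteration, built on L\"u's observability estimate for a backward equation, bounds the linear control cost by $Ce^{C/T}$. A second iteration, adapted from the source term method of \cite{LTT13}, handles exponentially small sources. A contraction on these sources then treats the nonlinearity for small $R$. In the deterministic setting, Marbach \cite{Mar26} recasts the last two layers as a single time iteration.

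The closest method to ours is Xiang's frequency Lyapunov method \cite{Xia20}. It derives rapid stabilization from the spectral inequality, using an energy that gives a large weight to low frequencies. It was extended to stochastic equations with diagonal linear noise in \cite{HLP26}, and to certain Lipschitz noises on the torus in \cite{HP26}. The latter paper also uses weights that decay exponentially between a frequency and its double, and applies the spectral inequality at the doubled frequency. Both features appear in Proposition~\ref{prop:coercive}. These three works reach zero by concatenating different feedbacks on shrinking intervals, in the spirit of \cite{CN17}. Gains that blow up at a prescribed time are familiar in finite-dimensional control \cite{SWHK17}.

What we add is a choice of energy and feedback in which only one scalar depends on time. The energy can then be differentiated in time, which removes the iteration, and the same computation absorbs the nonlinear terms. The truncation and the final use of Markov's inequality come from \cite{HLP20}.

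\subsection{Strategy of proof}

\begin{itemize}
\item In Section~\ref{sec:feedback}, we attach to each gain $k>1$ an energy $J_k$ and a dissipation $I_k$. The spectral inequality, our only input from control theory, shows that $I_k\ge c(\log k)^2J_k$.
\item In Section~\ref{sec:lyap}, we take $k=\hr^{-2\sigma}$. The truncation makes the nonlinear terms smaller than the state by a factor $\hr^{\sigma}=k^{-1/2}$, so they contribute at most $CJ_k$ to It\^o's formula.
\item Differentiating the weights in $J_k/\hr^2$ costs a rate of order $\kappa/(T-t)^2$, while the dissipation supplies a rate of order $\kappa^2/(T-t)^2$. For large $\kappa$, Gronwall's lemma gives \eqref{eq:main}.
\end{itemize}

\section{A coercivity estimate for the heat operator}\label{sec:feedback}

Let $(e_j)$ be an orthonormal basis of Dirichlet eigenfunctions, with $-\Delta e_j=\mu_j^2e_j$ and $0<\mu_1\le\mu_2\le\cdots$. Let $\Pi_\mu$ be the orthogonal projection onto the span of the $e_j$ with $\mu_j\le\mu$. The spectral inequality (see \cite{LR95,LZ98} and \cite[Theorem 5.4]{LRL12}) states that, for each nonempty open set $\omega\subset\dom$, there is $C>0$ such that
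\[
\|\Pi_\mu u\|\le Ce^{C\mu}\|\Pi_\mu u\|_{L^2(\omega)}\qquad(\mu>0,\ u\in L^2(\dom)).
\]
Fix $\zeta\in C_c^\infty(\dom_0)$ with $0\le\zeta\le1$ and $\zeta=1$ on a ball. Since $\Pi_{2\mu}=0$ for $2\mu<\mu_1$, the constant in front can be absorbed into the exponential. Thus there is $L\ge1$ such that
\begin{equation}\label{eq:spectral}
\|\Pi_{2\mu}u\|\le\tfrac12e^{L\mu}\|\zeta\,\Pi_{2\mu}u\|\qquad(\mu>0,\ u\in L^2(\dom)).
\end{equation}
Let $B=e^{-L\sqrt{-\Delta}}$, that is, $Be_j=e^{-L\mu_j}e_j$. This is a self-adjoint contraction of $L^2(\dom)$ that commutes with $\Delta$. For $k>1$, define
\[
J_k(u)=\|\nabla u\|^2+k\|Bu\|^2,\qquad
I_k(u)=\|\Delta u\|^2+k\|\nabla Bu\|^2+k^2\|\zeta B^2u\|^2 .
\]

\begin{prop}\label{prop:coercive}
For all $k>1$ and $u\in H^2(\dom)\cap V$, we have $(\log k)^2J_k(u)\le150L^2I_k(u)$.
\end{prop}

\begin{proof}
Let $\mu=(\log k)/(5L)$. Since $\mu^2\le e^{\mu}$ and $L\ge1$, we have $\mu^2e^{4L\mu}\le k$.

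Put $z=Bu$. By \eqref{eq:spectral} and the bound $\|(1-\Pi_{2\mu})Bz\|\le e^{-2L\mu}\|z\|$,
\[
\|\Pi_\mu z\|\le e^{L\mu}\|\Pi_{2\mu}Bz\|\le\tfrac12e^{2L\mu}\|\zeta\,\Pi_{2\mu}Bz\|
\le\tfrac12e^{2L\mu}\|\zeta Bz\|+\tfrac12\|z\| .
\]
Adding $\|z-\Pi_\mu z\|\le\|\nabla z\|/\mu$ and absorbing $\frac12\|z\|$, we get $\mu\|z\|\le\sqrt k\,\|\zeta Bz\|+2\|\nabla z\|$. By the Cauchy--Schwarz inequality,
\[
\mu^2k\|Bu\|^2\le5I_k(u).
\]
Next, $\mu^2\le\mu_j^2+ke^{-2L\mu_j}$ for every $j$: the first term suffices if $\mu_j\ge\mu$, and the second if $\mu_j<\mu$. Multiplying by $\mu_j^2(u,e_j)^2$ and summing gives $\mu^2\|\nabla u\|^2\le I_k(u)$. Hence $\mu^2J_k(u)\le6I_k(u)$, which is the claim.
\end{proof}

\section{The Lyapunov argument}\label{sec:lyap}

\subsection{The closed-loop system}

We fix
\begin{equation}\label{eq:feedback}
\kappa\ge\kappa_0:=\frac{300L^2(1+\sigma)}{\sigma^2},\qquad k(t)=\hr(t)^{-2\sigma},\qquad K(t)u=-k(t)\,\zeta B^2u .
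\end{equation}
The closed-loop system is \eqref{eq:trunc} with $h=Ky$. This control is supported in $\dom_0$, so $\chi_{\dom_0}h=h$.

We have $V\subset L^{2p}(\dom)$, and $V\subset L^\infty(\dom)$ if $n=1$. Therefore $\|f(u)\|+\|g(u)\|_V\le C\|u\|_V^{1+\sigma}$ on each bounded subset of $V$. If $\varphi_R(\|y\|_{X_t})\ne0$, then $\|y(t)\|_V\le2R\hr(t)\le 2R$. It follows that
\begin{equation}\label{eq:growth}
k(t)\big(\|f_R(y)(t)\|^2+\|g_R(y)(t)\|_V^2\big)\le\Lambda\|y(t)\|_V^2\qquad(0\le t<T),
\end{equation}
where $\Lambda$ is independent of $t$ and $y$, and $\Lambda\le1$ for small $R$.

\begin{lem}\label{lem:wp}
For each $T'<T$, the closed-loop system has a unique solution $y$ on $[0,T']$. It is also the only solution of \eqref{eq:trunc} on $[0,T']$ when $h=Ky$ is regarded as a given process.
\end{lem}

\begin{proof}
Suppose that $g=0$ or $r\ge2$; the remaining case is treated in Appendix~\ref{app:rough}. By H\"older's inequality and the embeddings above, $\mathcal N=(f,g):V\to L^2(\dom)\times V$ is Lipschitz on bounded sets. As in \cite[Section 3.1]{HLP20}, assume $\|w\|_{X_t}\le\|y\|_{X_t}$ and write the difference of the truncated terms as
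\[
\varphi_R(\|y\|_{X_t})\big(\mathcal N(y(t))-\mathcal N(w(t))\big)+\big(\varphi_R(\|y\|_{X_t})-\varphi_R(\|w\|_{X_t})\big)\mathcal N(w(t)).
\]
The first term vanishes unless both norms are at most $2R$, and the second vanishes unless $\|w\|_{X_t}\le2R$. So the difference has norm at most $C\|y-w\|_{X_t}$.

Let $\mathcal Ty$ be the solution of the linear equation \eqref{eq:lin} with datum $y_0$ and sources $F=Ky+f_R(y)$, $G=ay+g_R(y)$. On $[0,T']$, the functions $k$ and $1/\hr$ are bounded, so \eqref{eq:energy} gives
\[
\E\|\mathcal Ty-\mathcal Tw\|_{X_t}^2\le C\int_0^t\E\|y-w\|_{X_s}^2\,\dd s .
\]
Hence some power of $\mathcal T$ is a contraction of $L^2_\fil(\Omega;X_{T'})$. The same argument applies when $h$ is given.
\end{proof}

\subsection{Null-controllability of the truncated equation}

\begin{proof}[Proof of Theorem~\ref{th:1}]
By Lemma~\ref{lem:wp}, the closed-loop solution $y$ is defined on $[0,T)$. Put
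\[
h=Ky,\quad F=f_R(y),\quad G=ay+g_R(y),\quad J=J_{k(t)}(y(t)),\quad I=I_{k(t)}(y(t)).
\]
Thus $I=\|\Delta y\|^2+k\|\nabla By\|^2+\|h\|^2$. In Step 1, $C$ depends only on $\dom$, $a$ and an upper bound for $\Lambda$. By \eqref{eq:growth} and Poincar\'e's inequality,
\begin{equation}\label{eq:FG}
k\|F\|^2+J_k(G)\le CJ .
\end{equation}

\textbf{Step 1: It\^o's formula.} By \eqref{eq:ito} and the usual It\^o formula for $\|By\|^2$, we have $\dd J=P\,\dd t+Q\,\dd W$, where
\begin{align*}
P={}&-2\|\Delta y\|^2-2k\|\nabla By\|^2+2k(B^2y,h)\\
&-2(\Delta y,h)-2(\Delta y,F)+2k(By,BF)+J_k(G)+k'\|By\|^2,\\
Q={}&2(\nabla y,\nabla G)+2k(By,BG).
\end{align*}
Since $\zeta^2\le\zeta$, we have $k(B^2y,h)\le-\|h\|^2$. The first line of $P$ is therefore at most $-2I$. For the second line, we use
\[
2|(\Delta y,h)|\le I,\qquad 2|(\Delta y,F)|\le\tfrac12I+2\|F\|^2,\qquad 2k|(By,BF)|\le J+k\|F\|^2 .
\]
Together with \eqref{eq:FG} and the Cauchy--Schwarz inequality, this gives
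\[
P\le-\tfrac12I+\Big(\frac{k'}k+C\Big)J,\qquad |Q|\le2J^{1/2}J_k(G)^{1/2}\le CJ .
\]
Now $\log k=2\sigma\kappa/(T-t)$. Proposition~\ref{prop:coercive} and the choice of $\kappa_0$ yield
\[
\Big(\frac{k'}{k}+\frac{(\hr^{-2})'}{\hr^{-2}}\Big)J=\frac{2(1+\sigma)\kappa}{(T-t)^2}\,J\le\frac{\sigma^2\kappa^2}{150L^2(T-t)^2}\,J\le\tfrac14I .
\]
Hence $U=J/\hr^2$ satisfies, for $t<T$,
\begin{equation}\label{eq:U}
U(t)+\frac14\int_0^t\frac{I}{\hr^2}\,\dd s\le U(0)+C\int_0^tU\,\dd s+\int_0^t\frac{Q}{\hr^2}\,\dd W,\qquad \frac{|Q|}{\hr^2}\le CU .
\end{equation}

\textbf{Step 2: Conclusion.} The quantity
\[
\Theta(t)=\E\Big(\sup_{s\le t}U(s)+\frac14\int_0^t\frac{I}{\hr^2}\,\dd s\Big)
\]
is finite for $t<T$, because $y\in L^2_\fil(\Omega;X_t)$. By \eqref{eq:U} and the Burkholder--Davis--Gundy and Young inequalities,
\begin{align*}
\Theta(t)&\le2\E U(0)+C\int_0^t\Theta\,\dd s+C\,\E\Big(\sup_{s\le t}U(s)\int_0^tU\,\dd s\Big)^{1/2}\\
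&\le2\E U(0)+C\int_0^t\Theta\,\dd s+\tfrac12\Theta(t).
\end{align*}
Gronwall's lemma gives
\[
\Theta(t)\le4e^{CT}\E U(0)\le Ce^{CT+2(1+\sigma)\kappa/T}\,\E\|y_0\|_V^2\qquad(t<T).
\]
Since $\|y\|_{H^2}\le C\|\Delta y\|$, letting $t\uparrow T$ proves \eqref{eq:main}, with the stated dependence of the constant.

In particular, $\|y(t)\|_V\le\hr(t)\|y\|_{X_T}\to0$ a.s.\ as $t\uparrow T$, so $y$ extends continuously by $y(T)=0$. By \eqref{eq:main} and \eqref{eq:growth}, the processes $\Delta y$, $h$, $F$ and $G$ belong to $L^2_\fil(0,T;L^2(\dom))$. The equation therefore holds up to time $T$. Uniqueness follows from Lemma~\ref{lem:wp}.
\end{proof}

\subsection{Statistical null-controllability}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Take $\delta=R\sqrt\varepsilon/C$, with $C$ as in \eqref{eq:main}. Markov's inequality gives $\mathbb P(\|y\|_{X_T}>R)\le C^2\delta^2/R^2=\varepsilon$. On the complementary event, $\varphi_R(\|y\|_{X_t})=1$ for every $t\le T$.
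\end{proof}

\appendix

\section{The linear equation}\label{app:lin}

Let $u_0\in L^2(\Omega,\fil_0;V)$, $F\in L^2_\fil(0,T;L^2(\dom))$ and $G\in L^2_\fil(0,T;V)$. We apply the variational theory \cite[Theorems 4.2.4 and 4.2.5]{LiuR15} in the triple $H^2\cap V\subset V\subset L^2$. It shows that
\begin{equation}\label{eq:lin}
\dd u=(\Delta u+F)\,\dd t+G\,\dd W,\qquad u(0)=u_0,
\end{equation}
has a unique adapted solution with paths in $C([0,T];V)\cap L^2(0,T;H^2(\dom))$, and that
\begin{equation}\label{eq:ito}
\dd\|u\|_V^2=\big(-2\|\Delta u\|^2-2(\Delta u,F)+\|G\|_V^2\big)\,\dd t+2(u,G)_V\,\dd W .
\end{equation}
The Young and Burkholder--Davis--Gundy inequalities turn \eqref{eq:ito} into
\begin{equation}\label{eq:energy}
\E\Big(\sup_{s\le t}\|u(s)\|_V^2+\int_0^t\|u\|_{H^2}^2\,\dd s\Big)^{m/2}
\le C_m\,\E\Big(\|u_0\|_V^2+\int_0^t\big(\|F\|^2+\|G\|_V^2\big)\,\dd s\Big)^{m/2}
\end{equation}
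for $m\ge2$ and $t\le T$. Section~\ref{sec:lyap} uses only $m=2$.

Appendix~\ref{app:rough} also uses the standard maximal inequality for stochastic convolutions given by the factorization method; see \cite{Brz97} and \cite[Chapter 5]{DPZ14}. If $u_0=0$, $F=0$, $0<\theta<1$ and $m>2/\theta$, then
\begin{equation}\label{eq:fact}
\E\sup_{s\le t}\|u(s)\|_V^m\le C\,\E\int_0^t\|(-\Delta)^{\theta/2}G\|^m\,\dd s\qquad(t\le T).
\end{equation}

\section{Well-posedness when \texorpdfstring{$n=1$ and $1<r<2$}{n=1 and 1<r<2}}\label{app:rough}

In this range, and for $\gamma\neq0$, the map $g:V\to V$ is not Lipschitz on bounded sets. To see this, let $\psi\in C_c^\infty(\dom)$ equal $1$ on an interval, and take $u_j=j^{-1}\psi\sin(jx)$ and $w_j=u_j+2j^{-1}\psi$. These functions are bounded in $V$, and $\|w_j-u_j\|_{H^2}=O(j^{-1})$. On that interval, however,
\[
\partial_x\big(g(w_j)-g(u_j)\big)=j^{1-r}\big(g'(2+\sin jx)-g'(\sin jx)\big)\cos jx,
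\]
whose $L^2$ norm is of order $j^{1-r}$. We therefore prove Lemma~\ref{lem:wp} by estimating the difference of the $X_t$ norms of two solutions, instead of the $X_t$ norm of their difference.

\begin{proof}[Proof of Lemma~\ref{lem:wp} for $1<r<2$]
Since $\fil_0$ is trivial, $y_0$ is deterministic. If $y_0=0$, then \eqref{eq:growth}, \eqref{eq:energy} and Gronwall's lemma show that $0$ is the only solution. Assume $y_0\ne0$. Fix $\theta=(r-1)/4$ and $m>2/\theta$. Constants may depend on $T'$ and $y_0$.

\textbf{Step 1: Regularization.} Put $g_0=g$. For $0<\eta\le1$, mollify $g'$ to obtain a smooth function $g_\eta$ such that $g_\eta(0)=0$, $|g_\eta'-g'|\le\eta$, and $g_\eta''$ is bounded in $L^1_{\mathrm{loc}}(\R)$ uniformly in $\eta$. For $u,w$ in a bounded subset of $V$, $Z\in V$ and $0\le\eta\le1$, we have
\begin{gather}
\|g_\eta(u)-g(u)\|_V\le C\eta,\label{eq:b1}\\
\|g(u)-g(w)\|_{L^\infty}+\|(-\Delta)^{\theta/2}(g(u)-g(w))\|\le C\|u-w\|_V,\label{eq:b2}\\
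\|f(u)\|_V\le C\|u\|_{H^2},\qquad |(g_\eta(u),Z)_V|\le C\|u\|_{H^2}\|Z\|_{L^\infty},\label{eq:b3}
\end{gather}
where $u\in H^2$ in the last line.

The bound \eqref{eq:b1} is immediate. For \eqref{eq:b2}, write
\[
g(u)-g(w)=(u-w)\int_0^1g'(w+\lambda(u-w))\,\dd\lambda .
\]
The integral is bounded in $C^{2\theta}(\overline\dom)$, because $V\subset C^{1/2}(\overline\dom)$ and $g'$ is $(r-1)$-H\"older. Then use $C^{2\theta}(\overline\dom)\subset H^\theta(\dom)=\operatorname{Dom}((-\Delta)^{\theta/2})$, which holds since $\theta<1/2$.

The first bound in \eqref{eq:b3} holds because $H^1(\dom)$ is an algebra and $u^p,u^q$ are bounded in $V$. For the second, let $\eta>0$ and $\Psi(s)=\int_0^s|g_\eta''|$. Then
\[
\int_\dom|g_\eta''(u)|\,(\partial_xu)^2\,\dd x=-\int_\dom\Psi(u)\,\partial_x^2u\,\dd x\le C\|u\|_{H^2}.
\]
Hence $\|\partial_x^2g_\eta(u)\|_{L^1}\le C\|u\|_{H^2}$, and we integrate by parts. The case $\eta=0$ follows from \eqref{eq:b1}.

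For $\eta>0$, the map $g_\eta:V\to V$ is Lipschitz on bounded sets. The argument already given for Lemma~\ref{lem:wp} thus provides a closed-loop solution $y^\eta$ with $g_\eta$ in place of $g$.

\textbf{Step 2: Localization.} Let $y_1,y_2$ be solutions on $[0,T']$ with nonlinearities $g_{\eta_1},g_{\eta_2}$, where $0\le\eta_i\le\eta$. The control of $y_1$ is $Ky_1$, and that of $y_2$ is either $Ky_2$ or $Ky_1$. Put $v=y_1-y_2$, $\phi_i(t)=\varphi_R(\|y_i\|_{X_t})$ and
\[
\langle u,w\rangle_t=\int_0^t\hr^{-2}(u,w)_{H^2}\,\dd s,\qquad |u|_t=\langle u,u\rangle_t^{1/2}.
\]
For $N>\|y_0\|_V/\hr(0)$, define the stopping time
\[
\tau=T'\wedge\inf\Big\{t:\ \max_i\|y_i\|_{X_t}>N\ \text{ or }\ \min_i|y_i|_t<\sqrt t/N\Big\}.
\]
The truncated terms are bounded in $L^2(\dom)\times V$ by a deterministic constant independent of $\eta_i$. So \eqref{eq:energy} and Gronwall's lemma give
\[
\E\|y_i\|_{X_{T'}}^2\le C,\qquad \E\sup_{t\le t_0}\|y_i(t)-e^{t\Delta}y_0\|_V^2\le Ct_0 .
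\]
For small $t_0$, with probability at least $1-Ct_0$, we therefore have $\|y_i\|_V\ge\|y_0\|_V/2$ on $[0,t_0]$. On that event, $|y_i|_t^2\ge c\,t_0t$ for all $t\le T'$. Consequently,
\begin{equation}\label{eq:tau}
\mathbb P(\tau<T')\to0\quad\text{as }N\to\infty,\text{ uniformly in }\eta_1,\eta_2 .
\end{equation}

\textbf{Step 3: Stability.} Constants may now depend on $N$. Write $[\,\cdot\,]_m$ for the norm of $L^m(\Omega)$, and set
\[
\ell(t)=\Big[\sup_{s\le t\wedge\tau}\|v(s)\|_V\Big]_m,\quad
b(t)=\big[\mathbf 1_{t\le\tau}(\phi_1-\phi_2)(t)\big]_m,\quad
\Phi(t)=\eta^2+\int_0^t(\ell^2+b^2)\,\dd s .
\]
Let $z$ solve \eqref{eq:lin} with zero datum, $F=0$ and $G=Z:=\mathbf 1_{t\le\tau}\,\phi_1\,(g(y_1)-g(y_2))$. Up to time $\tau$, the process $v-z$ solves \eqref{eq:lin} with zero datum. By \eqref{eq:b1}, its sources are bounded in $L^2(\dom)\times V$ by $C(\|v\|_V+|\phi_1-\phi_2|+\eta)$. From \eqref{eq:energy} with Minkowski's inequality, and from \eqref{eq:fact} with \eqref{eq:b2}, we obtain
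\begin{equation}\label{eq:vz}
\big[\|v-z\|_{X_{t\wedge\tau}}\big]_m\le C\Phi(t)^{1/2},\qquad \E\sup_{s\le t}\|z(s)\|_V^m\le C\int_0^t\ell^m\,\dd s .
\end{equation}
Thus $\ell(t)^m\le C\Phi(t)^{m/2}+C\int_0^t\ell^m\,\dd s$, and Gronwall's lemma gives
\begin{equation}\label{eq:ell}
\ell(t)\le C\Phi(t)^{1/2},\qquad\Big[\sup_{s\le t}\|z(s)\|_V\Big]_m\le Ct^{1/m}\Phi(t)^{1/2}.
\end{equation}

We next estimate $\langle y_i,z\rangle_t$. Let $F_i,G_i$ be the sources of $y_i$ in \eqref{eq:lin}. By \eqref{eq:b3} and the smoothness of $\zeta$, the source $F_i$ takes values in $V$. Polarizing \eqref{eq:ito} gives
\[
\dd(y_i,z)_V=\big(-2(\Delta y_i,\Delta z)+(F_i,z)_V+(G_i,Z)_V\big)\,\dd t+\big((G_i,z)_V+(y_i,Z)_V\big)\,\dd W .
\]
Up to time $\tau$, the bounds \eqref{eq:b2} and \eqref{eq:b3} and interpolation yield
\begin{gather*}
\|F_i\|_V\le C(1+\|y_i\|_{H^2}),\qquad\|G_i\|_V\le C,\qquad |(G_i,Z)_V|\le C\|y_i\|_{H^2}\|v\|_V,\\
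|(y_i,Z)_V|\le\|(-\Delta)^{1-\theta/2}y_i\|\,\|(-\Delta)^{\theta/2}Z\|\le C\|y_i\|_{H^2}^{1-\theta}\|v\|_V .
\end{gather*}
Multiply the identity by $\hr^{-2}$ and integrate up to $t\wedge\tau$. The lower-order part of $(y_i,z)_{H^2}$ is at most $C\|z\|_V$, and $\int_0^\tau\|y_i\|_{H^2}^2\,\dd s\le N^2$. The H\"older and Burkholder--Davis--Gundy inequalities, \eqref{eq:ell} and $1/m<\theta/2$ then give
\begin{equation}\label{eq:pair}
\big[\langle y_i,z\rangle_{t\wedge\tau}\big]_m\le C\Big[\sup_{s\le t}\|z(s)\|_V\Big]_m+C(t^{1/2}+t^{\theta/2})\,\ell(t)\le Ct^{1/m}\Phi(t)^{1/2}.
\end{equation}

By the Cauchy--Schwarz inequality,
\[
|y_1|_t-|y_2|_t\le\frac{\langle y_1,v\rangle_t}{|y_1|_t}\le|v-z|_t+\frac{|\langle y_1,z\rangle_t|}{|y_1|_t},
\]
and the same bound holds for $|y_2|_t-|y_1|_t$ with $y_2$ in the last term. For $0<t\le\tau$, it follows that
\[
|\phi_1(t)-\phi_2(t)|\le C\Big(\sup_{s\le t}\|v(s)\|_V+|v-z|_t+t^{-1/2}\sum_{i=1}^2|\langle y_i,z\rangle_t|\Big).
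\]
With \eqref{eq:vz}, \eqref{eq:ell} and \eqref{eq:pair}, this gives $b(t)\le Ct^{1/m-1/2}\Phi(t)^{1/2}$. Therefore
\[
\Phi(t)\le\eta^2+C\int_0^ts^{2/m-1}\Phi(s)\,\dd s .
\]
The kernel is integrable, so $\Phi(T')\le C\eta^2$, and $\ell(T')\le C\eta$ by \eqref{eq:ell}.

\textbf{Step 4: Conclusion.} Taking $\eta=0$ and using \eqref{eq:tau} proves both uniqueness statements.

For existence, Step 3 and \eqref{eq:tau} show that, as $\eta\to0$, the family $y^\eta$ is Cauchy in probability in $C([0,T'];V)$. They also show that $\phi^\eta(t)=\varphi_R(\|y^\eta\|_{X_t})$ is Cauchy in measure on $\Omega\times(0,T')$. Along a subsequence, these families converge almost everywhere to adapted limits $y$ and $\phi$.

The map $(f,g):V\to L^2(\dom)\times V$ is continuous, and the truncated terms are uniformly bounded. By \eqref{eq:b1} and dominated convergence, $\phi^\eta\,(f(y^\eta),g_\eta(y^\eta))$ tends to $\phi\,(f(y),g(y))$ in $L^2_\fil(0,T';L^2(\dom)\times V)$. Then \eqref{eq:energy} and Gronwall's lemma show that $y^\eta\to y$ in $L^2_\fil(\Omega;X_{T'})$. Hence $\phi(t)=\varphi_R(\|y\|_{X_t})$ almost everywhere, and $y$ solves the closed-loop system.
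\end{proof}

\end{document}
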